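# A short proof of the Pontryagin maximum principle for mean-field control on convex state spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Almi, Durastanti and Solombrino proved a Pontryagin maximum principle for controlled nonlocal continuity equations on a closed convex subset of a Banach space. The core of their proof is the linearisation of the nonlocal flow. We give a short proof that never differentiates a flow with respect to its data and uses no linearised state equation. It treats running and terminal costs together. It also removes the assumptions of reflexivity, compactness of the control set, and differentiability in the control.

## 1. Introduction

Let $C$ be a closed convex subset of a separable Banach space. We consider the problem of minimising

$$
J(u)=\varphi(\mu_T)+\int_0^T L(t,\mu_t,u_t)\,dt,
$$

where the probability measures $\mu_t$ on $C$ solve

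$$
\partial_t\mu_t+\operatorname{div}\big(a(t,\mu_t,\cdot,u_t)\,\mu_t\big)=0,\qquad \mu_0=\mu^0. \tag{1}
$$

### Previous results

For $C=\mathbb R^d$, the maximum principle is due to Bonnet and Rossi [7] and Bonnet and Frankowska [6], who linearise the nonlocal flow. Averboukh and Khlopin [4] gave a Lagrangian treatment by spike variations. Chertovskih, Pogodaev and Staritsyn [9] deduced a version from an increment formula for the cost. Urrea and Treumún [11] recently treated nonsmooth costs and state constraints, again using first-order expansions of the flow. All these results are Euclidean. Related conditions, for optimal controls that arise as limits of particle problems, are in [2, 5].

For convex subsets of Banach spaces, the maximum principle is the main result of Almi, Durastanti and Solombrino [1]. To my knowledge, theirs is the only proof in this generality. In the numbering of the arXiv version, Theorem 4.7 treats a terminal cost and Theorem 4.10 a running cost. The proof of the former rests on:

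- a chain rule for push-forwards (Proposition 4.3);
- differentiability of the flow in the initial point (Lemma 4.5);
- stability of that differential (Lemma 4.6);
- differentiability of the flow in the initial measure (Proposition 4.9), which the authors call the hardest part.

For the running cost, the reader is referred to an adaptation of [6].

### What is new

**A simpler proof.** None of these four results is needed, and nothing equivalent replaces them. Our only estimate on perturbed trajectories comes from Grönwall's inequality: changing the control on a set of measure $\varepsilon$ moves them by $O(\varepsilon)$. We never show that their difference quotients converge, and we never run the state flow backwards. The proof has three steps:

1. Compute the gradient of the scalar Hamiltonian, which already appears in the statement.
2. Solve one affine equation for the costate.
3. Read the maximum condition off an exact identity for $J(u)-J(\bar u)$.

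**A stronger theorem.** We obtain both theorems of [1] at once, without assuming that the tangent space of $C$ is reflexive. Thus $C$ may be the probability simplex in $\ell^1$. It may also be $\mathbb R^d\times\mathcal P(S)$ with the bounded Lipschitz norm, for any compact metric space $S$. This last state space motivates [1], whose examples take $S$ finite or pass to $L^p$ densities. Compactness of the control set and differentiability in the control are also dropped.

### Credit

Introducing the costate first and comparing costs directly is Rozonoer's classical increment method [10]. Labelling the agents is the Lagrangian viewpoint used in [4]. Lemma 1 is a version of [1, Lemma B.2]. The difference quotient in Lemma 2 adapts the device of [1, Lemmas 3.1 and 4.8], applied once to a scalar function. No result of [1] is used.

Well-posedness of (1), which [1] quotes from the literature, is proved in the Appendix for completeness. The only non-textbook result we cite is the superposition principle, used there for uniqueness of weak solutions.

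## 2. The theorem

Let $E$ be a separable Banach space and $C\subset E$ a nonempty closed convex set. Put
$$V=\overline{\{\lambda(c_1-c_2):\lambda\in\mathbb R,\ c_1,c_2\in C\}}.$$
This is a closed subspace of $E$, denoted $E_C$ in [1]. Norms of vectors and operators are written $|\cdot|$, and products carry the sum norm.

The set $\mathcal P_c$ of Borel probability measures concentrated on a compact set carries the Wasserstein distance $W_1$. Write $m_1(\mu)=\int|c|\,d\mu$, and fix $\mu^0\in\mathcal P_c(C)$. Let $U$ be a separable metric space. A *control* is a measurable map $u:[0,T]\to U$.

### Derivatives

A map $f:C\to V$ has derivative $D_cf(c)\in\mathcal L(V;V)$ at $c$ if
$$f(c')-f(c)=D_cf(c)[c'-c]+o(|c'-c|)\qquad\text{as }c'\to c\text{ in }C.$$

For a coupling $\gamma$, put $|\gamma|=(\int|c'-c|^2\,d\gamma)^{1/2}$. A map $f$ from $\mathcal P_c(C)$ to a Banach space $B$ has gradient $\nabla_\mu f(\mu):\operatorname{supp}\mu\to\mathcal L(V;B)$ at $\mu$ if

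$$
f(\mu')-f(\mu)=\int\nabla_\mu f(\mu)(c)[c'-c]\,d\gamma(c,c')+o(|\gamma|) \tag{2}
$$

as $|\gamma|\to0$. Here $\gamma$ ranges over couplings of $\mu$ with measures $\mu'\in\mathcal P_c(C)$ supported in any fixed bounded set. The same definition applies with $C\times V^*$ in place of $C$.

### Hypotheses

The data are $a(t,\mu,c,\omega)\in V$, $L(t,\mu,\omega)\in\mathbb R$ and $\varphi(\mu)\in\mathbb R$, for $t\in[0,T]$, $\mu\in\mathcal P_c(C)$, $c\in C$ and $\omega\in U$.

**(H1)** The maps $a$ and $L$ are measurable in $t$ and continuous in $\omega$. For some constant $\Lambda>0$,
$$
\begin{aligned}
|a(t,\mu,c,\omega)-a(t,\mu',c',\omega)|&\le\Lambda\big(W_1(\mu,\mu')+|c-c'|\big),\\
|L(t,\mu,\omega)-L(t,\mu',\omega)|&\le\Lambda W_1(\mu,\mu'),\\
|a(t,\mu,c,\omega)|+|L(t,\mu,\omega)|&\le\Lambda\big(1+|c|+m_1(\mu)\big).
\end{aligned}
$$

**(H2)** For every $R>0$ there is $\theta>0$ such that $c+\theta a(t,\mu,c,\omega)\in C$ whenever $|c|\le R$.

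**(H3)** For each $(t,\omega)$, the derivative $D_ca$ exists and is norm continuous in $(\mu,c)$. For each $(t,\mu,\omega)$, the gradients
$$\nabla_\mu a(t,\mu,c,\omega)(y),\qquad \nabla_\mu L(t,\mu,\omega)(y),\qquad \nabla_\mu\varphi(\mu)(y)$$
exist and are norm continuous in $(c,y)\in C\times\operatorname{supp}\mu$.

### The Hamiltonian system

For $\nu\in\mathcal P_c(C\times V^*)$ with first marginal $\mu$, define

$$
\mathcal H(t,\nu,\omega)=\int\langle p,a(t,\mu,c,\omega)\rangle\,d\nu(c,p)-L(t,\mu,\omega). \tag{3}
$$

For $(c,p)\in\operatorname{supp}\nu$, define

$$
\begin{aligned}
g(t,\nu,\omega)(c,p)={}&D_ca(t,\mu,c,\omega)^*p-\nabla_\mu L(t,\mu,\omega)(c)\\
&+\int\nabla_\mu a(t,\mu,\tilde c,\omega)(c)^*\tilde p\;d\nu(\tilde c,\tilde p).
\end{aligned}\tag{4}
$$

The last integrand is jointly continuous on a compact set. Hence $g$ is a well-defined continuous function of $(c,p)$ with values in $V^*$.

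Set $\nabla_\nu\mathcal H=(g,a)$ and $\mathbb J\nabla_\nu\mathcal H=(a,-g)$. Lemma 1 justifies this notation.

A continuous curve $\sigma$ in $\mathcal P_c$ solves $\partial_t\sigma+\operatorname{div}(b\sigma)=0$ *weakly* if

$$
\int\xi(t,\cdot)\,d\sigma_t-\int\xi(0,\cdot)\,d\sigma_0=\int_0^t\!\!\int\big(\partial_s\xi+D\xi[b_s]\big)\,d\sigma_s\,ds \tag{5}
$$

for all $t$ and all test functions $\xi$. On $C$ we test with $C^1_b$ functions on $[0,T]\times E$. On $C\times V^*$ we test with all $C^1$ functions on $[0,T]\times E\times V^*$ whose derivative $D_p\xi$ takes values in $V\subset V^{**}$. When $V$ is reflexive, these are all the $C^1$ functions.

> **Theorem.** Assume (H1)–(H3). Let $\bar u$ minimise $J$, and let $\bar\mu$ be the corresponding solution of (1). There is a $W_1$-Lipschitz curve $\nu:[0,T]\to\mathcal P_c(C\times V^*)$ such that:
>
> **(a)** the first marginal of $\nu_t$ is $\bar\mu_t$ for all $t$, and $\nu_T=\big(\mathrm{id},-\nabla_\mu\varphi(\bar\mu_T)\big)_\#\bar\mu_T$;
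>
> **(b)** $\partial_t\nu_t+\operatorname{div}\big(\mathbb J\nabla_\nu\mathcal H(t,\nu_t,\bar u_t)\,\nu_t\big)=0$ weakly;
>
> **(c)** $\mathcal H(t,\nu_t,\bar u_t)=\max_{\omega\in U}\mathcal H(t,\nu_t,\omega)$ for almost every $t$.

### Why this contains the theorems of [1]

In [1], $U$ is a compact subset of $C^1_b(C;Z)$ for a Banach space $Z$, and the velocity is
$$a(t,\mu,c,\omega)=A(t,\mu,c,\omega(c)).$$
Such a $U$ is separable, and its elements are uniformly Lipschitz because $C$ is convex. So their hypotheses (HA1)(i)–(iii) and (HL)(a)–(d) give (H1). Their (HA1)(iv) is (H2). Their (HA2)(vi)–(vii), (HL)(e) and (H$\varphi$) give (H3), since their notion of local differentiability implies (2).

Their $D_cA$ is by definition the derivative of $c\mapsto A(t,\mu,c,\omega(c))$, so (3) and (4) are their formulas. Taking $L=0$ gives [1, Theorem 4.7]. Taking $\varphi=0$ gives [1, Theorem 4.10], with $\nu_T=\bar\mu_T\otimes\delta_0$.

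## 3. Proof

Label the agents by their initial positions $x$ in the compact set $K=\operatorname{supp}\mu^0$. Write
$$\mathbb Ef=\int_Kf\,d\mu^0,\qquad \operatorname{law}f=f_\#\mu^0.$$
Let $\mathcal X$ be the set of continuous maps $K\to C$, and $\mathcal Y$ the space of continuous maps $K\to V^*$. Both carry the supremum norm $\|\cdot\|$. For $X,X'\in\mathcal X$, the support of $\operatorname{law}X$ is $X(K)$, and
$$W_1(\operatorname{law}X,\operatorname{law}X')\le\mathbb E|X-X'|.$$

We use the standard well-posedness of (1), proved in the Appendix. For each control $u$, the unique weak solution is $\mu^u_t=\operatorname{law}X^u_t$, where $t\mapsto X^u_t\in\mathcal X$ is Lipschitz and

$$
X^u_t(x)=x+\int_0^ta\big(s,\mu^u_s,X^u_s(x),u_s\big)\,ds. \tag{6}
$$

Moreover, for a constant $N_0$ independent of the controls,

$$
\sup_t\|X^u_t-X^{u'}_t\|\le N_0\operatorname{meas}\{t:u_t\ne u'_t\}. \tag{7}
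$$

We also use two usual facts about functions that are measurable in $t$ and continuous in their other variables. They remain measurable when continuous paths and controls are substituted for those variables. They are jointly measurable when the other variable ranges over a separable metric space, such as $K$.

### Step 1. The gradient of the Hamiltonian

**Lemma 1.** *For all $t,\nu,\omega$, the pair $(g,a)$ is a gradient of $\mathcal H(t,\cdot,\omega)$ at $\nu$ in the sense of (2).*

*Proof.* Omit $t$ and $\omega$. Let $\gamma$ couple $\nu$ with $\nu'$, in variables $(c,p)$ and $(c',p')$, with $\nu'$ supported in a fixed bounded set. Let $\delta=|\gamma|\to0$. The first marginals satisfy $W_1(\mu,\mu')\le\delta$. By compactness, $p$ is bounded on $\operatorname{supp}\nu$ and
$$N=\Lambda+\max_{c,y\in\operatorname{supp}\mu}\big(|D_ca(\mu,c)|+|\nabla_\mu a(\mu,c)(y)|\big)<\infty.$$
We integrate against $\gamma$ the identity
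$$
\begin{aligned}
\langle p',a(\mu',c')\rangle-\langle p,a(\mu,c)\rangle={}&\langle p'-p,a(\mu',c')\rangle\\
&+\langle p,a(\mu',c')-a(\mu',c)\rangle\\
&+\langle p,a(\mu',c)-a(\mu,c)\rangle.
\end{aligned}
$$

*First term.* Replacing $a(\mu',c')$ by $a(\mu,c)$ changes its integral by at most $2\Lambda\delta^2$.

*Second term.* Put
$$e=a(\mu',c')-a(\mu',c)-D_ca(\mu,c)[c'-c].$$
Then $|e|\le N|c'-c|$ for $c\in\operatorname{supp}\mu$. Given $\eta>0$, continuity and compactness give $r>0$ such that
$$|D_ca(\mu',c'')-D_ca(\mu,c)|\le\eta$$
whenever $c\in\operatorname{supp}\mu$, $|c''-c|\le r$ and $\delta\le r$. If $|c'-c|\le r$ and $\delta\le r$, the mean value inequality on the segment $[c,c']\subset C$ gives $|e|\le\eta|c'-c|$. Hence, for $\delta\le r$,
$$\int|e|\,d\gamma\le\int\Big(\eta|c'-c|+\frac Nr|c'-c|^2\Big)d\gamma\le\eta\delta+\frac Nr\delta^2.$$
As $\eta$ is arbitrary, this term contributes $\int\langle D_ca(\mu,c)^*p,c'-c\rangle\,d\gamma+o(\delta)$.

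*Third term.* Its integral is $\int\langle\tilde p,a(\mu',\tilde c)-a(\mu,\tilde c)\rangle\,d\nu(\tilde c,\tilde p)$. For each $\tilde c\in\operatorname{supp}\mu$, the remainder
$$a(\mu',\tilde c)-a(\mu,\tilde c)-\int\nabla_\mu a(\mu,\tilde c)(c)[c'-c]\,d\gamma$$
is $o(\delta)$ by (2), and has norm at most $N\delta$. Apply dominated convergence for the fixed measure $\nu$, and then Fubini's theorem. This term contributes
$$\int\Big\langle\int\nabla_\mu a(\mu,\tilde c)(c)^*\tilde p\,d\nu(\tilde c,\tilde p),\;c'-c\Big\rangle\,d\gamma+o(\delta).$$

Adding the three terms and subtracting the expansion (2) of $L$ proves the lemma. ∎

### Step 2. The costate, and proof of (a) and (b)

Put $\bar X=X^{\bar u}$. For $X\in\mathcal X$ and $Q\in\mathcal Y$, define
$$
\begin{aligned}
h_t(X,Q,\omega)&=\mathcal H\big(t,\operatorname{law}(X,Q),\omega\big),\\
G_t(Q)(x)&=g\big(t,\operatorname{law}(\bar X_t,Q),\bar u_t\big)\big(\bar X_t(x),Q(x)\big).
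\end{aligned}
$$
By (4), $G_t$ is an affine map from $\mathcal Y$ to $\mathcal Y$. By (H1), $h$ is measurable in $t$, continuous in $(X,Q,\omega)$, and satisfies

$$
|h_t(X,Q,\omega)-h_t(X',Q,\omega)|\le\Lambda(1+2\|Q\|)\,\mathbb E|X-X'|. \tag{8}
$$

Lemma 1 with the coupling $\operatorname{law}(\bar X_t,Q,X,Q)$ gives, for fixed $t$ and $Q$,

$$
h_t(X,Q,\bar u_t)-h_t(\bar X_t,Q,\bar u_t)=\mathbb E\langle G_t(Q),X-\bar X_t\rangle+o(\|X-\bar X_t\|). \tag{9}
$$

**Lemma 2.** *There is a Lipschitz path $t\mapsto P_t\in\mathcal Y$ with $P_T=-\nabla_\mu\varphi(\bar\mu_T)\circ\bar X_T$ and the following properties. The functions $\bar G_t=G_t(P_t)$ are uniformly bounded. For each $x\in K$ and almost every $t$,*

$$
\frac d{dt}\langle P_t(x),v\rangle=-\langle\bar G_t(x),v\rangle\qquad\text{for all }v\in V. \tag{10}
$$

*Proof.* We first need a bound on $G_t$ that is uniform in $t$, and measurability in $t$. One formula gives both.

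Fix $x\in K$ and $c_1,c_2\in C$. Let $\chi_n(y)=(1-n|y-x|)_+$, so that $\mathbb E\chi_n>0$. For $0<s\le1$, convexity gives
$$X^i:=\bar X_t+s\chi_n(c_i-\bar X_t)\in\mathcal X,\qquad X^1-X^2=s\chi_n(c_1-c_2).$$
Subtract the expansions (9) for $X^1$ and $X^2$, and use the continuity of $G_t(Q)$ at $x$:

$$
\langle G_t(Q)(x),c_1-c_2\rangle=\lim_{n\to\infty}\,\lim_{s\downarrow0}\frac{h_t(X^1,Q,\bar u_t)-h_t(X^2,Q,\bar u_t)}{s\,\mathbb E\chi_n}. \tag{11}
$$

By (8), the quotient has modulus at most $\Lambda(1+2\|Q\|)|c_1-c_2|$. Multiples of the vectors $c_1-c_2$ are dense in $V$, so

$$
\|G_t(Q)\|\le\Lambda(1+2\|Q\|). \tag{12}
$$

An affine map with this bound is $2\Lambda$-Lipschitz. If $t\mapsto Q_t\in\mathcal Y$ is continuous, (11) also shows that $t\mapsto\langle G_t(Q_t)(x),v\rangle$ is measurable for every $v\in V$.

For such a path, define
$$(\Gamma Q)_t(x)=-\nabla_\mu\varphi(\bar\mu_T)(\bar X_T(x))+\int_t^TG_s(Q_s)(x)\,ds,$$
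where the integral is the functional $v\mapsto\int_t^T\langle G_s(Q_s)(x),v\rangle\,ds$. By (12), $\Gamma Q$ is Lipschitz in $t$, uniformly in $x$. It is norm continuous in $x$, because
$$\int_0^T|G_s(Q_s)(x')-G_s(Q_s)(x)|\,ds\to0\qquad\text{as }x'\to x$$
by dominated convergence. This integrand is measurable: as $V$ is separable, it is a countable supremum of measurable functions.

Thus $\Gamma$ maps the space of continuous paths in $\mathcal Y$ into itself. It is a $\tfrac12$-contraction for the complete norm $\sup_te^{4\Lambda t}\|Q_t\|$. Let $P$ be its fixed point.

For each $x$, equation (10) holds outside one null set for all $v$ in a countable dense subset of $V$. It extends to all $v$ because $P$ is Lipschitz. ∎

Now set
$$\nu_t=\operatorname{law}(\bar X_t,P_t).$$
This is a $W_1$-Lipschitz curve of compactly supported measures, and it satisfies **(a)**.

Let $\xi$ be a test function and fix $x\in K$. The function $f(t)=\xi(t,\bar X_t(x),P_t(x))$ is Lipschitz, and
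$$
\begin{aligned}
f(t+\tau)-f(t)={}&\tau\,\partial_t\xi+D_c\xi[\bar X_{t+\tau}(x)-\bar X_t(x)]\\
&+\langle P_{t+\tau}(x)-P_t(x),D_p\xi\rangle+o(\tau).
\end{aligned}
$$
Since $D_p\xi\in V$, equations (6) and (10) give, for almost every $t$,
$$f'(t)=\partial_t\xi+D_c\xi\big[a(t,\bar\mu_t,\bar X_t(x),\bar u_t)\big]-\langle\bar G_t(x),D_p\xi\rangle.$$
The right side is bounded, measurable in $t$ and continuous in $x$. Integrating in $t$ and $x$ gives (5) with $b=(a,-g)$. This proves **(b)**.

### Step 3. The maximum condition (c)

Write $H_t(X,\omega)=h_t(X,P_t,\omega)$, so that $H_t(\bar X_t,\omega)=\mathcal H(t,\nu_t,\omega)$.

Let $u$ be any control. Put $X=X^u$, $\mu=\mu^u$ and $Y=X-\bar X$. Then $Y$ takes values in $V$ and $Y_0=0$. Differentiate the Lipschitz function $t\mapsto\langle P_t(x),Y_t(x)\rangle$ as above, and integrate in $t$ and $x$:
$$
\mathbb E\langle P_T,Y_T\rangle=\int_0^T\mathbb E\Big[\big\langle P_t,a(t,\mu_t,X_t,u_t)-a(t,\bar\mu_t,\bar X_t,\bar u_t)\big\rangle-\langle\bar G_t,Y_t\rangle\Big]dt.
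$$
Substituting $\mathbb E\langle P_t,a\rangle=H_t+L$ yields the exact identity

$$
J(u)-J(\bar u)=-\int_0^T\big[H_t(X_t,u_t)-H_t(X_t,\bar u_t)\big]\,dt+r_\varphi-\int_0^Tr(t)\,dt, \tag{13}
$$

where
$$
\begin{aligned}
r_\varphi&=\varphi(\mu_T)-\varphi(\bar\mu_T)+\mathbb E\langle P_T,Y_T\rangle,\\
r(t)&=H_t(X_t,\bar u_t)-H_t(\bar X_t,\bar u_t)-\mathbb E\langle\bar G_t,Y_t\rangle.
\end{aligned}
$$

Fix $\omega\in U$ and $\kappa>0$. Suppose that the measurable set
$$S=\{t:\ H_t(\bar X_t,\omega)\ge H_t(\bar X_t,\bar u_t)+\kappa\}$$
has positive measure. For small $\varepsilon>0$, choose $S_\varepsilon\subset S$ of measure $\varepsilon$. Let $u=\omega$ on $S_\varepsilon$ and $u=\bar u$ elsewhere. By (7), $\sup_t\|Y_t\|\le N_0\varepsilon$. We estimate the three terms of (13).

- The first integrand vanishes outside $S_\varepsilon$. On $S_\varepsilon$ it is at least $\kappa-O(\varepsilon)$, uniformly in $t$, by (8).
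- We have $r_\varphi=o(\varepsilon)$. This is (2) for $\varphi$ with the coupling $\operatorname{law}(\bar X_T,X_T)$, by the choice of $P_T$.
- For each $t$, $r(t)/\varepsilon\to0$ by (9). This ratio is uniformly bounded by (8) and (12). Dominated convergence gives $\int_0^Tr(t)\,dt=o(\varepsilon)$.

Therefore
$$J(u)-J(\bar u)\le-\kappa\varepsilon+o(\varepsilon)<0$$
for small $\varepsilon$, contradicting optimality. So $S$ is null.

Let $\kappa$ run through $1,\frac12,\frac13,\dots$ and $\omega$ through a countable dense subset of $U$. Outside a single null set of times,
$$\mathcal H(t,\nu_t,\omega)\le\mathcal H(t,\nu_t,\bar u_t)$$
for all $\omega$ in that subset, and by continuity for all $\omega\in U$. Since $\bar u_t\in U$, this proves **(c)** and the theorem. ∎

## Appendix. Well-posedness of the state equation

This material is standard and uses only (H1) and (H2). The existence argument is that of Brezis [8, §I.3].

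Fix a control $u$ and put $F_t(X)=a(t,\operatorname{law}X,X(\cdot),u_t)$ for $X\in\mathcal X$. By (H1), $F_t$ is $2\Lambda$-Lipschitz and $\|F_t(X)\|\le\Lambda(1+2\|X\|)$.

**Existence.** Let $\rho$ solve $\rho'=\Lambda(1+2\rho)$ with $\rho(0)=\max_{x\in K}|x|$. Take $\theta$ from (H2) for $R=\rho(T)$. On the complete set of continuous paths in $\mathcal X$ with $\|X_t\|\le\rho(t)$, define
$$(\Phi X)_t(x)=e^{-t/\theta}x+\int_0^t\theta^{-1}e^{-(t-s)/\theta}\big(X_s+\theta F_s(X_s)\big)(x)\,ds.$$
This is continuous in $(t,x)$. It is an average of points of $C$, so it lies in $C$. Its norm is at most
$$e^{-t/\theta}\rho(0)+\int_0^t\theta^{-1}e^{-(t-s)/\theta}\big(\rho(s)+\theta\rho'(s)\big)\,ds=\rho(t).$$
So $\Phi$ preserves this set of paths. Also,
$$\|(\Phi X)_t-(\Phi X')_t\|\le(\theta^{-1}+2\Lambda)\int_0^t\|X_s-X'_s\|\,ds,$$
so $\Phi$ is a contraction in an exponentially weighted supremum norm.

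Differentiating the fixed-point equation gives (6). The velocities are bounded by $\rho'(T)$, so $X^u$ is Lipschitz in time. The chain rule shows that $\mu^u_t=\operatorname{law}X^u_t$ solves (1) weakly.

**Stability.** By (6),
$$\|X^u_t-X^{u'}_t\|\le2\rho'(T)\operatorname{meas}\{u\ne u'\}+2\Lambda\int_0^t\|X^u_s-X^{u'}_s\|\,ds.$$
Grönwall's inequality gives (7).

**Uniqueness of weak solutions.** We use the superposition principle [3, Theorem 5.2]:

> Let $E$ be a separable Banach space and $b:(0,T)\times E\to E$ a Borel field. Let $\mu_t$ be a continuous curve of probability measures with $\int_0^T\!\int|b_t|\,d\mu_t\,dt<\infty$. Suppose $\partial_t\mu+\operatorname{div}(b\mu)=0$ against cylindrical $C^1_b$ functions. Then there is a probability measure $\Pi$ on continuous paths in $E$, concentrated on absolutely continuous solutions of $\dot z_t=b_t(z_t)$, whose marginal at each time $t$ is $\mu_t$.

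Let $\mu$ be any weak solution of (1). Take $b_t=a(t,\mu_t,\cdot,u_t)$ on $C$ and $b_t=0$ elsewhere. This field is Borel after modification on a null set of times, and it is integrable by (H1).

Since $C$ is closed, $\Pi$-almost every path starts in $K$ and stays in $C$. The function
$$d(t)=\int|z_t-X^u_t(z_0)|\,d\Pi(z)$$
is bounded and dominates $W_1(\mu_t,\mu^u_t)$. By (H1), $d(t)\le2\Lambda\int_0^td(s)\,ds$. Hence $d=0$ and $\mu=\mu^u$. ∎
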